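\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Adversarially Robust Online Dimension Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Euclidean dimension reduction for \emph{adaptively chosen} inputs. Points $x_1,\dots,x_n\in\R^d$ arrive one at a time, each must receive a permanent image in $\R^m$ on arrival, and an adversary picks each point after seeing all earlier images. For an oblivious adversary, one Johnson--Lindenstrauss matrix gives distortion $1+\delta$ with $m=O(\delta^{-2}\log n)$. An adaptive adversary defeats every linear scheme with $m+3$ points, and to our knowledge no bound better than the trivial $m=\min\{d,n-1\}$ was known. We show that
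\[
m=2^{O(\sqrt{(\log n)/\delta})}
\]
suffices, which is $n^{o(1)}$ for every fixed $\delta$. The algorithm is deterministic, never moves a point, and its dimension depends neither on $d$ nor on the spread of the input. It builds on the robustification of Banihashem et al.\ (2026), which combines a smooth guarantee with a union bound over a scale-free covering of all possible queries. We do not give an efficient implementation, and we leave open whether polylogarithmic dimension is possible.
\end{abstract}

\section{Introduction}

Many randomized algorithms are analyzed on inputs that are fixed before the coins are tossed. That analysis breaks down once outputs feed back into later inputs, as they do in interactive data analysis and iterative optimization. In high-dimensional geometry, data structures that survive such feedback are now known for distance estimation~\cite{CN20}, nearest neighbors~\cite{CN21,AHKO26} and furthest neighbors~\cite{B+26}.

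\medskip\noindent\textbf{Dimension reduction under feedback.}
The oblivious solutions to these problems typically start from the Johnson--Lindenstrauss (JL) lemma~\cite{JL84}. Its random matrix does not depend on the data, so it embeds a stream of points as they arrive. But the matrix has a kernel, and an adversary who sees the images can find it. Robust algorithms therefore work around the lemma. Banihashem et al.~\cite{B+26}, for example, point out this obstacle and use a robust distance estimator in place of a JL projection. Such an estimator returns numbers. It does not give each point a short vector that other algorithms can use.

\paragraph{Our problem}
We ask for the vectors. In \emph{online dimension reduction}, an algorithm receives $x_1,x_2,\dots\in\R^d$ and must output $y_t\in\R^m$ before it sees $x_{t+1}$. Outputs are final, and all pairwise distances must be preserved up to a factor $1+\delta$. The adversary may choose $x_{t+1}$ using everything it has seen (Section~\ref{sec:algo} gives the formal model).

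Gram--Schmidt orthogonalization solves this exactly with $m=n-1$. The known nonlinear tools do not improve on it. A terminal embedding~\cite{EFN17,MMMR18,NN19} preserves the distances from a new point to a fixed dataset, but not those between two new points. The one-point extension of~\cite{MMMR18} can be repeated, but each use adds a coordinate and turns an error $\eps$ into $O(\sqrt\eps)$. So the basic question is:
\begin{center}
\emph{Can $n$ adaptively chosen points be embedded online, with distortion $1+\delta$, in $o(n)$ dimensions?}
\end{center}

\paragraph{Our contributions}
We show that they can, and that the dimension can be smaller than every power of $n$.

\begin{theorem}\label{thm:main}
For all $\delta\in(0,1]$, $n\ge2$ and $d\ge1$, there is a deterministic online algorithm that maps every sequence $x_1,\dots,x_n\in\R^d$ to vectors $y_1,\dots,y_n\in\R^m$, with $m=2^{O(\sqrt{(\log n)/\delta})}$, so that
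\[
\|x_s-x_t\|\le\|y_s-y_t\|\le(1+\delta)\|x_s-x_t\|\qquad\text{for all }s,t.
\]
If $n$ is not known in advance, the same distortion holds with $y_t$ supported on the first $2^{O(\sqrt{(\log t)/\delta}\,\log\log t)}$ coordinates, for $t\ge4$.

In both variants, at any time, any query $q\in\R^d$ can be given an image, using one more coordinate, that preserves its distances to all points so far within the same bounds. Such queries do not count towards $n$.
\end{theorem}

Online embeddings compose. Hence every deterministic online embedding of a metric into Euclidean space, such as those of~\cite{NR20,BFT24}, can be given dimension $n^{o(1)}$ at the cost of a factor $1+\delta$. Section~\ref{sec:attack} records why any solution must be nonlinear and must remember the past.

The theorem has two limitations. It bounds the dimension and not the running time: the algorithm is computable, but we do not claim that it is efficient. Also, the best lower bound we know is the offline one, $\Omega(\delta^{-2}\log n)$ for $\delta\ge n^{-0.49}$~\cite{LN17}, so the optimal dimension remains open.

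\subsection{Techniques}

We turn an algorithm for $n$ points into one for $2n$ points, in the manner of~\cite{BS80}, by running it twice. Done naively, this doubles both the dimension and the error. We make both grow \emph{additively}, in three steps.

\begin{enumerate}
\item \textbf{Base map.} Once the first $n$ points are known, the JL lemma puts them in $\R^p$, for a small $p$, with a very small error $\eps$. We spend this slack to get a guarantee for \emph{every} vector: a map of the whole space, with error $\eta=O(1/\log^2(1/\eps))$, that moves the known points into $\R^p$. On the input side, it splits any future point into a $p$-dimensional part and a remainder that is zero on the known points. On the output side, it lets the second run reuse all $m$ coordinates of the first (Section~\ref{sec:base}).

\item \textbf{Robust compression.} The $p$-dimensional part must be embedded consistently with the images already issued, whatever the adversary does next. Such an embedding of $\R^p$ exists, but it uses too many extra coordinates. We remove them with the recipe of~\cite{B+26}: make the guarantee smooth, so that it passes from a point to its neighbors; cover all queries by a net whose size does not depend on the spread; and take enough random projections for a union bound. The cost is then governed by $p$, and not by the number of future points. Our map is nonlinear and must work at all scales, so both the smoothing and the covering have to be built anew (Section~\ref{sec:robust}).

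\item \textbf{Doubling.} The second run embeds the remainders. The two runs now act on orthogonal components, so their errors combine by a maximum and not by a sum. A doubling costs $O(\eta)$ in error and $\poly(p/\eta)$ in dimension. Taking $\eta\approx\delta/\log n$ gives the theorem (Section~\ref{sec:final}).
\end{enumerate}

\noindent\textbf{Black-box and white-box adversaries.}
Randomness appears only in existence proofs. The algorithm is deterministic, so the guarantee holds even against an adversary who knows its entire state.

\subsection{Related Work}

\paragraph{Online embeddings.}
Indyk, Magen, Sidiropoulos and Zouzias~\cite{IMSZ10} began the study of online metric embeddings. Newman and Rabinovich~\cite{NR20} and Bhore, Filtser and T\'oth~\cite{BFT24} treat deterministic embeddings of general and doubling metrics, where the main issue is distortion. Coester and Huang~\cite{CH26} relax the model by letting the embedding change monotonically. For Euclidean inputs, distortion $1$ is trivial and the issue is dimension.

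\paragraph{Outer extensions.}
The closest work is by Mahabadi, Makarychev, Makarychev and Razenshteyn~\cite{MMMR18}. They extend a map of distortion $D$ to the whole space, using extra coordinates, with distortion $3D$. Applied to successive batches of points, this triples the distortion with each batch. We borrow from them, and from~\cite{AV97}, the idea of applying Kirszbraun's theorem to both a map and its inverse. With its second input set to zero, our Lemma~\ref{lem:exchange} is an outer extension statement. Its rate is the one that~\cite{MMMR18} obtained on the line and proved unimprovable. We use the lemma as a tool, and the second input, which recalls Klee's trick~\cite{Kle55}, is what allows coordinates to be reused.

\paragraph{Robust sketches.}
Linear sketches can be attacked even when their matrix is hidden~\cite{HW13,CS26}. Union bounds over a net of queries are the standard defense~\cite{CN20,AHKO26,B+26}, and Guo et al.~\cite{G+26} use a for-all guarantee of this kind for dimension reduction in clustering. Covering arguments for projections of smooth surfaces appear in~\cite{BW09}. Reusing coordinates across scales goes back to Assouad~\cite{Ass83}.

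\section{A Robust Online Embedding}\label{sec:algo}

\paragraph{Formal problem definition and model.}
A \emph{rule} specifies, for every ambient dimension $d$, the output $y_t$ as a function of $x_1,\dots,x_t$. A rule that is correct on all sequences is correct against every adaptive adversary.

A map $F$ is a \emph{$\gamma$-isometry} if $e^{-\gamma}\|x-y\|\le\|F(x)-F(y)\|\le e^{\gamma}\|x-y\|$ for all $x,y$ in its domain. Let $F$ be a $\gamma$-isometry and $F'$ a $\gamma'$-isometry. Then $F\circ F'$ is a $(\gamma+\gamma')$-isometry, and $F\oplus F':(x,x')\mapsto(F(x),F'(x'))$ is a $\max\{\gamma,\gamma'\}$-isometry. We write $\R^*$ for a Euclidean space whose finite dimension is irrelevant.

Our induction needs a guarantee that covers points that have not arrived.

\begin{definition}[Good rule]\label{def:good}
A rule with outputs in $\R^m$ is \emph{$(n,m,\gamma)$-good} if, for every $d$ and all $x_1,\dots,x_n\in\R^d$, there is a $\gamma$-isometry $F:\R^d\to\R^m\oplus\R^*$ with $F(0)=0$ and $F(x_t)=(y_t,0)$ for all $t$. We call $F$ a \emph{certificate}.
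\end{definition}

We use three standard results.
\begin{itemize}
\item \emph{Kirszbraun's theorem}~\cite{Kir34}. An $L$-Lipschitz map from a subset of a Euclidean space to a Euclidean space has an $L$-Lipschitz extension to the whole space.
\item \emph{Schaefer's theorem}~\cite{Sch55}. A continuous map $T:\R^k\to\R^k$ has a fixed point if the set $\{v:v=\theta T(v)\text{ for some }\theta\in[0,1]\}$ is bounded.
\item \emph{Gaussian projections}~\cite[Theorem 3.1.1]{Ver18}. If $G$ has $k$ rows and independent $\mathcal N(0,1/k)$ entries, then for a fixed $v$ and $\eta\in(0,1)$, we have $|\|Gv\|-\|v\||\le\eta\|v\|$ except with probability $2e^{-\Omega(\eta^2k)}$. In particular, every $n$-point set has a linear $\eps$-isometry into $O(\eps^{-2}\log n)$ dimensions (the JL lemma).
\end{itemize}

Throughout, $\eta$ is at most a small absolute constant, and in particular $\eta\le1/100$. Table~\ref{tab:par} lists the parameters.

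\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Value & Meaning\\
\midrule
$\eta$ & $\Theta(\delta/\log n)$ & error per doubling\\
$\eps$ & $2^{-60/\sqrt\eta}$ & error of the JL maps\\
$N$ & $\Theta(1/\sqrt\eta)$ & number of equations in the base map\\
$p$ & $O(\eps^{-2}\log n)$ & dimension of the JL maps\\
$k$ & $\poly(p/\eta)$ & number of random projections per scale\\
\bottomrule
\end{tabular}
\caption{Parameters of the construction.}\label{tab:par}
\end{table}

\subsection{Base Map}\label{sec:base}

The base map is defined by a system of equations on two vector-valued polynomials. We first fix two scalar polynomials that will solve the system on the known points. The proof of the claim is in Appendix~\ref{app:base}.

\begin{claim}\label{cl:poly}
Let $N\ge130$ be even. For $l\in[N]$ let $u_l=l+\frac12$ and $s_l=u_l^2$. Define $P_0$ and $P_1$, of degrees $N/2$ and $N/2-1$, by $\prod_{j=1}^N(u+j)=P_0(u^2)+uP_1(u^2)$.
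\begin{enumerate}
\item $P_0(s_l)$ and $P_1(s_l)$ are positive. The ratio $u_lP_1(s_l)/P_0(s_l)$ is at least $\exp(23^{-N})$ for odd $l$, and at most $\exp(-23^{-N})$ for even $l$.
\item There are $t_2>t_1\ge N^4/64$ with $P_1(-t_1)=P_0(-t_2)=0$ and $P_0(-t_1)P_1(-t_2)\ne0$.
\end{enumerate}
\end{claim}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $p,m\ge1$, let $A\subseteq\R^p$ be nonempty, and let $f:A\to\R^m$ be an $\eps$-isometry with $\eps=2^{-60/\sqrt\eta}$. There is an $\eta$-isometry
\[
\Theta:\R^p\oplus\R^m\to\R^m\oplus\R^{2p}\qquad\text{with}\qquad\Theta(a,0)=(f(a),0)\text{ for all }a\in A.
\]
\end{lemma}

Note that $\Theta$ accepts a free second input in $\R^m$, yet its target contains only one copy of $\R^m$.

\begin{proof}
If $A=\{a\}$, take $\Theta(x,y)=(y+f(a),x-a,0)$. Otherwise translate so that $0\in A$ and $f(0)=0$. Let $N$ be the least even integer that is at least $13/\sqrt\eta$, and use the notation of Claim~\ref{cl:poly}. Then $\eps\le23^{-N}$ and $\kappa:=s_N/t_1\le65/N^2\le\eta/2$.

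\emph{The equations.} For odd $l$, the map $P_1(s_l)a\mapsto P_0(s_l)f(a)$, defined for $a\in A$, is $u_l$-Lipschitz by Claim~\ref{cl:poly}. For even $l$, the map $P_0(s_l)f(a)\mapsto P_1(s_l)a$ is $(1/u_l)$-Lipschitz. Extend each by Kirszbraun's theorem to a map $f_l$ on the whole space, and note that $f_l(0)=0$. A \emph{solution} is a pair of polynomials $(Y,Z)$ of degree at most $N/2$, with coefficients in $\R^m$ and $\R^p$ respectively, such that
\begin{equation}\label{eq:system}
Y(s_l)=f_l(Z(s_l))\ \text{ for odd }l,\qquad Z(s_l)=f_l(Y(s_l))\ \text{ for even }l.
\end{equation}
Let $W(t)=\prod_l(t+s_l)$, and let $Z_\top$ be the coefficient of $s^{N/2}$ in $Z$. Define two linear functions of $(Y,Z)$:
\[
\mathrm{In}=\frac{\bigl(\sqrt{t_2}\,Z(-t_2),\ Y(-t_2)\bigr)}{\sqrt{W(t_2)}},\qquad
\mathrm{Out}=\left(\frac{Y(-t_1)}{\sqrt{W(t_1)}},\ \frac{\sqrt{t_1}\,Z(-t_1)}{\sqrt{W(t_1)}},\ \sqrt{t_2-t_1}\,Z_\top\right).
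\]

\emph{Comparing two solutions.} Let $(Y,Z)$ be the \emph{difference} of two solutions, and put $Q(s)=\|Y(s)\|^2-s\|Z(s)\|^2$. The Lipschitz bounds give $Q(s_l)\le0$ for odd $l$ and $Q(s_l)\ge0$ for even $l$. Since $W'(-s_l)$ has sign $(-1)^{l-1}$, the numbers $e_l=-Q(s_l)/W'(-s_l)$ are nonnegative. Partial fractions give, for some real $b$,
\[
\Phi(t):=\frac{\|Y(-t)\|^2+t\|Z(-t)\|^2}{W(t)}=\|Z_\top\|^2\,t+b-\sum_l\frac{e_l}{t+s_l}.
\]
We have $\Phi(t_2)=\|\mathrm{In}\|^2$. Hence, for $t\in[0,t_2]$,
\begin{equation}\label{eq:energy}
0\le\Phi(t)=\|\mathrm{In}\|^2-(t_2-t)\Bigl(\|Z_\top\|^2+\sum_l\frac{e_l}{(t+s_l)(t_2+s_l)}\Bigr)\le\|\mathrm{In}\|^2 .
\end{equation}
Taking $t=0$ shows that $t_2\sum_le_l/(s_l(t_2+s_l))\le\|\mathrm{In}\|^2$. Now take $t=t_1$, and use $\|\mathrm{Out}\|^2=\Phi(t_1)+(t_2-t_1)\|Z_\top\|^2$ and $1/(t_1+s_l)\le\kappa/s_l$. We obtain
\begin{equation}\label{eq:io}
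0\le\|\mathrm{In}\|^2-\|\mathrm{Out}\|^2=(t_2-t_1)\sum_l\frac{e_l}{(t_1+s_l)(t_2+s_l)}\le\kappa\|\mathrm{In}\|^2 .
\end{equation}

\emph{Every input has a solution.} Fix $\mathrm{In}$, which fixes $Y(-t_2)$ and $Z(-t_2)$. A tuple $v=(Y(s_l))_{l\text{ odd}}$ determines $Y$ by interpolation. The even equations in \eqref{eq:system} then determine $Z$. Let $T(v)=(f_l(Z(s_l)))_{l\text{ odd}}$. The map $T$ is continuous, and its fixed points give solutions.

If $v=\theta T(v)$ with $\theta\in[0,1]$, then $(Y,Z)$ solves \eqref{eq:system} with $\theta f_l$ in place of $f_l$ for odd $l$. This modified system has the same Lipschitz bounds, and $(0,0)$ solves it. So \eqref{eq:energy} applies to $(Y,Z)$ itself and bounds $\|Y\|$ on $[-t_2,0]$, independently of $\theta$. As $Y$ has degree at most $N/2$, this bounds $v$. Schaefer's theorem gives a fixed point.

\emph{The map.} By \eqref{eq:io}, $\Theta_0:\mathrm{In}\mapsto\mathrm{Out}$ is well defined and scales every distance by a factor in $[\sqrt{1-\kappa},1]$. For $a\in A$, the pair $(P_0f(a),P_1a)$ is a solution. By Claim~\ref{cl:poly}, its input is $(\alpha a,0)$ and its output is $(\beta f(a),0,0)$, where $\alpha,\beta\ne0$ do not depend on $a$.

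Set $\Theta(w)=\Theta_0(\alpha w)/\beta$, so that $\Theta(a,0)=(f(a),0)$. All scaling factors of $\Theta$ lie in $[\lambda\sqrt{1-\kappa},\lambda]$, where $\lambda=|\alpha/\beta|$. For two distinct points of $A$, the factor lies in $[e^{-\eps},e^{\eps}]$. So $\Theta$ is an $(\eps+\kappa)$-isometry, and $\eps+\kappa\le\eta$.
\end{proof}

\subsection{Robustification via Covering and Union Bound}\label{sec:robust}

The aim of this subsection is to replace arbitrarily many extra coordinates by few, for all points of $\R^p$ at once. The error may grow only by $O(\eta)$, even when $\gamma$ is much larger than $\eta$.

\begin{lemma}[Robust compression]\label{lem:compress}
Let $A\subset\R^p$ be finite and nonempty, and let $\gamma\le1/2$. Let $F:\R^p\to\R^p\oplus\R^*$ be a $\gamma$-isometry with $F(A)\subseteq\R^p\oplus\{0\}$. There is a $(\gamma+O(\eta))$-isometry $E:\R^p\to\R^p\oplus\R^{2k}$ that agrees with $F$ on $A$, where $k=\poly(p,1/\eta,\log(2|A|))$.
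\end{lemma}

The normalized differences of a Lipschitz map need not have a small net, so we first make $F$ smooth. Plain averaging can shrink distances. We avoid this by keeping all random translates of the averaged map, as separate coordinates. Let $\omega,\omega'$ be independent standard Gaussian vectors in $\R^p$, and let $\sigma=\eta^2/\sqrt p$. For $x\in\R^p$ and $r\ge0$, define $U(x,r)$ to be the function
\[
\omega\ \mapsto\ \E_{\omega'}F(x+r\omega+\sigma r\omega'),
\]
viewed as an element of the Hilbert space $L^2$ of square-integrable functions of $\omega$.

\begin{claim}[Smoothness]\label{cl:smooth}
There is $\Lambda=\poly(p/\eta)$ such that the following hold.
\begin{enumerate}
\item For each $r\ge0$, the map $U(\cdot,r)$ scales every distance by a factor in $[e^{-\gamma}-5\eta,e^{\gamma}]$.
\item $\|U(x,r)-U(x,r')\|\le3\sqrt p\,|r-r'|$.
\item On $r>0$, the derivative $U'$ has operator norm at most $\Lambda$. On $r\ge r_0>0$, it is $(\Lambda/r_0)$-Lipschitz.
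\end{enumerate}
\end{claim}

The proof is in Appendix~\ref{app:robust}. Let $\Delta(x)=\mathrm{dist}(x,A)$ and $z(x)=(x,\eta\Delta(x)/\sqrt p)$, and put $F_1(x)=U(z(x))$. Since $\Delta$ is $1$-Lipschitz, $F_1$ scales every distance by a factor in $[e^{-\gamma}-8\eta,e^{\gamma}+3\eta]$.

Write $L^2=\R^p\oplus\mathcal H$, where $\R^p$ stands for the constant functions with values in $\R^p\oplus\{0\}$. Accordingly write $F_1=(g,u)$. On $A$ we have $F_1=F$, and so $u=0$ there. The map $u$ is $2$-Lipschitz, hence $\|u(x)\|\le2\Delta(x)$. It remains to compress $u$.

We sort the points outside $A$ by their scale $\tau(x)=\eta\ln\Delta(x)$. For $j\in\mathbb Z$, let $X_j=\{x\notin A:|\tau(x)-j|\le2\}$ and
\[
T_j=\Bigl\{\frac{u(x)-u(y)}{\|x-y\|}:x,y\in X_j,\ 0<\|x-y\|\le\frac{\Delta(x)}{\eta}\Bigr\}\cup\Bigl\{\frac{u(x)}{\Delta(x)}:x\in X_j\Bigr\}.
\]
Every vector in $T_j$ has norm at most $2$. The next bound depends neither on $j$ nor on the spread of $A$.

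\begin{lemma}[Scale-free covering]\label{lem:cover}
For $\theta\in(0,1)$, the set $T_j$ has a $\theta$-net of size at most $|A|\,(pe^{1/\eta}/\theta)^{O(p)}$.
\end{lemma}

\begin{proof}
Let $R=e^{j/\eta}$ and $B=2\sqrt p\,e^{2/\eta}/\eta$. Take $x,y$ as in the first part of $T_j$, and let $a\in A$ be nearest to $x$. Both $z=z(x)$ and $z'=z(y)$ lie in the convex set
\[
\Omega_a=\{(w,r):\|w-a\|\le BR,\ R/B\le r\le BR\}.
\]
Put $\xi=(z-z')/\|x-y\|$, so that $\|\xi\|\le2$. The corresponding element of $T_j$ is the $\mathcal H$-component of
\[
\int_0^1U'(z'+t(z-z'))[\xi]\,dt .
\]
By Claim~\ref{cl:smooth}, this is an $O(\Lambda B)$-Lipschitz function of $(z/R,z'/R,\xi)$. For each $a$, this triple ranges over a set of diameter $O(B)$ in $\R^{3p+3}$.

Similarly, $u(x)/\Delta(x)$ is a $4B$-Lipschitz function of $x/R$ on $X_j$. The points $x/R$ lie in $|A|$ balls of radius $B$. The volume bound for nets of Euclidean balls finishes the proof.
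\end{proof}

\begin{lemma}[One projection per scale]\label{lem:union}
For some $k=\poly(p,1/\eta,\log(2|A|))$ and every $j$, there is a linear map $\Gamma_j:\mathcal H\to\R^k$ with $|\|\Gamma_jv\|-\|v\||\le6\eta$ for all $v\in T_j$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the span of an $\eta$-net of $T_j$. Let $\nu$ be the size of this net, so that $\ln\nu\le K:=\ln|A|+O(p(1/\eta+\ln p))$. For $v\in T_j$ we have $\|v\|-\eta\le\|\pi v\|\le\|v\|$.

Let $G$ be a Gaussian projection from the span to $\R^k$. Its expected squared Frobenius norm is at most $\nu$, so $\|G\|\le2\sqrt\nu$ with probability at least $3/4$. By Lemma~\ref{lem:cover}, $T_j$ has an $(\eta/\sqrt\nu)$-net $\mathcal N\subseteq T_j$ with $\ln|\mathcal N|=O(pK)$. Take $k=O(pK/\eta^2)$. By a union bound, with probability at least $3/4$, every $w\in\mathcal N$ satisfies $|\|G\pi w\|-\|\pi w\||\le2\eta$.

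Fix $G$ with both properties, and let $\Gamma_j=G\pi$. Given $v\in T_j$, choose $w\in\mathcal N$ within distance $\eta/\sqrt\nu$. Passing from $w$ to $v$ changes $\|G\pi\cdot\|$ by at most $2\eta$, and $\|\pi\cdot\|$ by at most $\eta$. The total error is at most $6\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $\phi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\phi(t)=0$ otherwise. Let $\iota_j$ embed $\R^k$ as the first or second half of $\R^{2k}$, according to the parity of $j$. Define
\[
L_\tau=\sum_j\phi(\tau-j)\,\iota_j\Gamma_j .
\]
At most two weights are nonzero. They belong to consecutive indices, and their squares sum to $1$. Thus $\|L_\tau v\|^2$ is a convex combination of the numbers $\|\Gamma_jv\|^2$ with $|\tau-j|<1$.

Set $\tilde u(x)=L_{\tau(x)}u(x)$ outside $A$, and $\tilde u=0$ on $A$. Lemma~\ref{lem:union} gives
\begin{equation}\label{eq:values}
\bigl|\|\tilde u(x)\|-\|u(x)\|\bigr|\le6\eta\Delta(x),\qquad\|\tilde u(x)\|\le3\Delta(x).
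\end{equation}
Take $x\ne y$ with $\Delta(y)\le\Delta(x)$, and let $\ell=\|x-y\|$. We show that
\begin{equation}\label{eq:goal}
\bigl|\|\tilde u(x)-\tilde u(y)\|-\|u(x)-u(y)\|\bigr|=O(\eta\ell).
\end{equation}

\emph{Case 1: $\Delta(x)<\eta\ell$.} All four vectors have norm at most $3\eta\ell$.

\emph{Case 2: $\Delta(y)<\eta\Delta(x)$.} Then $\Delta(x)\le2\ell$, since $\Delta$ is $1$-Lipschitz. Both $u(y)$ and $\tilde u(y)$ have norm at most $6\eta\ell$, and \eqref{eq:goal} follows from \eqref{eq:values}.

\emph{Case 3: neither holds.} Then $x,y\notin A$ and
\[
0\le\tau(x)-\tau(y)\le\min\{\eta\ln(1/\eta),\ \eta\ell/\Delta(y)\}<1 .
\]
At most three indices $j$ have a nonzero weight at $\tau(x)$ or at $\tau(y)$, and $x,y\in X_j$ for each of them. Write
\[
\tilde u(x)-\tilde u(y)=L_{\tau(x)}\bigl(u(x)-u(y)\bigr)+\bigl(L_{\tau(x)}-L_{\tau(y)}\bigr)u(y).
\]
By Lemma~\ref{lem:union}, the norm of the first term is within $6\eta\ell$ of $\|u(x)-u(y)\|$. The second term has norm at most $3\cdot\frac\pi2\cdot\frac{\eta\ell}{\Delta(y)}\cdot3\Delta(y)\le15\eta\ell$.

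This proves \eqref{eq:goal}. So $E=(g,\tilde u)$ scales every distance by a factor in $[e^{-\gamma}-O(\eta),e^{\gamma}+O(\eta)]$. As $\gamma\le1/2$, it is a $(\gamma+O(\eta))$-isometry. It agrees with $F$ on $A$.
\end{proof}

\subsection{Doubling and Final Construction}\label{sec:final}

\begin{lemma}[Doubling]\label{lem:double}
Let $\mathcal R$ be an $(n,m,\gamma)$-good rule with $\gamma\le1/4$. There is a $(2n,m',\gamma+O(\eta))$-good rule with
\[
m'\le m+2^{O(1/\sqrt\eta)}\log^{O(1)}(n+2),
\]
whose first $n$ outputs are those of $\mathcal R$, padded with zeros.
\end{lemma}

\begin{algorithm}[h]
\caption{Doubling a rule $\mathcal R$}\label{alg:double}
\begin{algorithmic}[1]
\For{$t=1$ to $n$}
\State Give $x_t$ to $\mathcal R$, receive $y_t\in\R^m$, and output $(y_t,0)$.
\EndFor
\State From $x_1,\dots,x_n$, construct the maps $C$, $E=(E_1,E_2)$ and $\Theta$.
\State Start a new run of $\mathcal R$ in ambient dimension $2d$.
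\For{$t=n+1$ to $2n$}
\State $(v_t,z_t)\gets C(x_t)$. \Comment{$v_t\in\R^p$, remainder $z_t\in\R^{2d}$}
\State Give $z_t$ to the new run and receive $w_t\in\R^m$.
\State Output $\bigl(\Theta(E_1(v_t),w_t),\,E_2(v_t)\bigr)\in\R^m\oplus\R^{2p}\oplus\R^{2k}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
The rule is Algorithm~\ref{alg:double}. We first construct its three maps.

After $n$ steps, let $A=\{0,x_1,\dots,x_n\}$, and let $F$ be a certificate for the first run. Define $f:A\to\R^m$ by $F(a)=(f(a),0)$. By the JL lemma, for $p=O(\eps^{-2}\log(n+2))$ there are $\eps$-isometries $\Pi:A\to\R^p$ and $\Pi':f(A)\to\R^p$. Apply Lemma~\ref{lem:exchange} to $\Pi$, $\Pi^{-1}$, $\Pi'$ and $(\Pi')^{-1}$, and set the second input to zero in the first three cases. This gives $\eta$-isometries such that, for all $a\in A$,
\begin{align*}
C&:\R^d\to\R^p\oplus\R^{2d}, & C(a)&=(\Pi a,0),\\
D&:\R^p\to\R^d\oplus\R^{2p}, & D(\Pi a)&=(a,0),\\
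C'&:\R^m\to\R^p\oplus\R^{2m}, & C'(f(a))&=(\Pi'f(a),0),\\
\Theta&:\R^p\oplus\R^m\to\R^m\oplus\R^{2p}, & \Theta(\Pi'f(a),0)&=(f(a),0).
\end{align*}
The composition $(C'\oplus\mathrm{id})\circ(F\oplus\mathrm{id})\circ D$ is a $(\gamma+2\eta)$-isometry from $\R^p$ to $\R^p\oplus\R^*$. It sends $\Pi a$ to $(\Pi'f(a),0)$. Lemma~\ref{lem:compress}, applied with the set $\Pi(A)$, turns it into a $(\gamma+O(\eta))$-isometry
\[
E=(E_1,E_2):\R^p\to\R^p\oplus\R^{2k},\qquad E(\Pi a)=(\Pi'f(a),0).
\]
These maps depend only on $x_1,\dots,x_n$, so the rule is online. Its dimension is $m'=m+2p+2k$, which satisfies the stated bound.

It remains to give a certificate. Let $H=(H_1,H_2):\R^{2d}\to\R^m\oplus\R^*$ be a certificate for the second run. For $x\in\R^d$ with $C(x)=(v,z)$, define
\[
F^+(x)=\bigl(\Theta(E_1(v),H_1(z)),\ E_2(v),\ H_2(z)\bigr).
\]
Up to reordering coordinates, $F^+=(\Theta\oplus\mathrm{id})\circ(E\oplus H)\circ C$. Its error is therefore at most
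\[
\eta+\max\{\gamma+O(\eta),\gamma\}+\eta=\gamma+O(\eta).
\]
For $a\in A$ we have $v=\Pi a$ and $z=0$. Since $H(0)=0$, we get $F^+(a)=(f(a),0)$. In particular $F^+(0)=0$, and $F^+$ matches the first $n$ outputs. For $t>n$ we have $H(z_t)=(w_t,0)$, so $F^+(x_t)$ is the $t$-th output followed by zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rule $y_1=\|x_1\|$ is $(1,1,0)$-good, with a linear isometry as its certificate. Apply Lemma~\ref{lem:double} $L=\lceil\log_2n\rceil$ times with $\eta=c\delta/L$, for a small absolute constant $c$. The error stays below $\gamma:=\delta/4$, and the dimension is at most
\[
1+L\cdot2^{O(\sqrt{L/\delta})}(L+1)^{O(1)}=2^{O(\sqrt{(\log n)/\delta})}.
\]
Multiply all outputs by $e^{\gamma}$. Every distance is then scaled by a factor in $[1,e^{\delta/2}]\subseteq[1,1+\delta]$.

If $n$ is unknown, use $\eta_i=c\delta/(i\log_2^2(i+1))$ in the $i$-th doubling. These errors sum to $O(c\delta)$. Each rule extends the previous one, so together they define a single rule for infinite sequences. The point $x_t$ is handled by the rule obtained after $\lceil\log_2t\rceil$ doublings, which gives the stated support.

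Finally, consider a query $q$. Pad the current sequence with zeros to a power of two, and let $F=(F_1,F_2)$ be a certificate for it. Return $e^{\gamma}(F_1(q),\|F_2(q)\|)$. Its distance to the image of $x_t$ is exactly $e^{\gamma}\|F(q)-F(x_t)\|$.
\end{proof}

For given $n,d,m$ and rational $\delta$, the game between the algorithm and the adversary has finitely many rounds and a semialgebraic winning condition. We have shown that the algorithm wins it. A winning rule can therefore be computed, on rational inputs, by quantifier elimination over the reals.

\section{Adaptive inputs against linear and memoryless embeddings}\label{sec:attack}

Our rule is nonlinear and depends on the history. The following folklore attacks show that both features are necessary. Call an algorithm \emph{affine} if, whenever a new point is an affine combination of earlier points, its image is the same combination of their images. This includes every algorithm that applies a linear map, even one that is hidden or is revised consistently with past outputs.

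\begin{lemma}
Let $m<d$. An adversary who sees only the outputs can make any affine algorithm give two distinct points the same image, using at most $m+3$ points. An adversary who knows a fixed map $F:\R^d\to\R^m$ can force arbitrarily large distortion from it, using four points.
\end{lemma}

\begin{proof}
Submit $0,e_1,\dots,e_{m+1}$, and let $y_0,y_1,\dots,y_{m+1}$ be their images. There is $\lambda\ne0$ with $\sum_{i\ge1}\lambda_i(y_i-y_0)=0$. The nonzero point $\sum_i\lambda_ie_i$ must then be mapped to $y_0$.

For the second statement, a bi-Lipschitz map preserves Hausdorff dimension, so $F$ is not bi-Lipschitz. Hence it identifies two points, or it scales two pairs by factors with an arbitrarily large ratio.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AV97} P.~Alestalo and J.~V\"ais\"al\"a. Uniform domains of higher order III. \emph{Ann. Acad. Sci. Fenn. Math.}, 1997.
\bibitem{AHKO26} A.~Andoni, T.~Haris, E.~Kelman, and K.~Onak. Efficient algorithms for adversarially robust approximate nearest neighbor search. arXiv:2601.00272, 2026.
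\bibitem{Ass83} P.~Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France}, 1983.
\bibitem{B+26} K.~Banihashem, J.~Giliberti, P.~Gokhale, S.~Goudarzi, M.~Hajiaghayi, Y.~Liu, M.~Monemizadeh, and S.~Silwal. Adversarially robust approximate furthest neighbor. arXiv:2605.16618, 2026.
\bibitem{BW09} R.~Baraniuk and M.~Wakin. Random projections of smooth manifolds. \emph{Found. Comput. Math.}, 2009.
\bibitem{BS80} J.~Bentley and J.~Saxe. Decomposable searching problems I. \emph{J. Algorithms}, 1980.
\bibitem{BFT24} S.~Bhore, A.~Filtser, and C.~T\'oth. Online duet between metric embeddings and minimum-weight perfect matchings. SODA 2024.
\bibitem{CN20} Y.~Cherapanamjeri and J.~Nelson. On adaptive distance estimation. NeurIPS 2020.
\bibitem{CN21} Y.~Cherapanamjeri and J.~Nelson. Terminal embeddings in sublinear time. FOCS 2021.
\bibitem{CH26} C.~Coester and Y.~Huang. Online monotone metric embeddings. arXiv:2604.27059, 2026.
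\bibitem{CS26} E.~Cohen and U.~Stemmer. No escape from the quadratic barrier: Adaptive attacks on linear $\ell_2$ sketches. arXiv:2610.25008, 2026.
\bibitem{EFN17} M.~Elkin, A.~Filtser, and O.~Neiman. Terminal embeddings. \emph{Theoret. Comput. Sci.}, 2017.
\bibitem{G+26} C.~Guo, S.~Jiang, R.~Krauthgamer, D.~Woodruff, S.~Xie, and S.~Zhou. Adversarially robust streaming algorithms for $(k,z)$-clustering. arXiv:2611.07678, 2026.
\bibitem{HW13} M.~Hardt and D.~Woodruff. How robust are linear sketches to adaptive inputs? STOC 2013.
\bibitem{IMSZ10} P.~Indyk, A.~Magen, A.~Sidiropoulos, and A.~Zouzias. Online embeddings. APPROX 2010.
\bibitem{JL84} W.~Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 1984.
\bibitem{Kir34} M.~Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.}, 1934.
\bibitem{Kle55} V.~Klee. Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.}, 1955.
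\bibitem{LN17} K.~G.~Larsen and J.~Nelson. Optimality of the Johnson--Lindenstrauss lemma. FOCS 2017.
\bibitem{MMMR18} S.~Mahabadi, K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. STOC 2018.
\bibitem{NN19} S.~Narayanan and J.~Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
\bibitem{NR20} I.~Newman and Y.~Rabinovich. Online embedding of metrics. SWAT 2020.
\bibitem{Sch55} H.~Schaefer. \"Uber die Methode der a priori-Schranken. \emph{Math. Ann.}, 1955.
\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Omitted proofs from Section~\ref{sec:base}}\label{app:base}

\begin{proof}[Proof of Claim~\ref{cl:poly}]
Let $P(u)=\prod_j(u+j)$, and let $r_l=P(-u_l)/P(u_l)=\prod_j(j-u_l)/(j+u_l)$. This number has sign $(-1)^l$, and $|r_l|<1$. The absolute values of the numerators are $i-\frac12$ for $i\in[l]$ and for $i\in[N-l]$. Their product is at least
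\[
2^{-N}\,l!\,(N-l)!\ge4^{-N}N!\ge(N/(4e))^N .
\]
The product of the denominators is at most $(2.1N)^N$. Hence $|r_l|\ge23^{-N}$.

We have $P_0(s_l)=P(u_l)(1+r_l)/2$ and $u_lP_1(s_l)=P(u_l)(1-r_l)/2$. Both are positive, and the ratio in the claim equals $(1-r_l)/(1+r_l)$. Part 1 follows from $(1+r)/(1-r)\ge e^{r}$ for $r\in[0,1)$.

For part 2, let $\chi(w)=\sum_j\arctan(j/w)$ for $w>0$. Since $N$ is even,
\[
P_0(-w^2)+\mathrm iwP_1(-w^2)=P(\mathrm iw)=\pm|P(\mathrm iw)|\,e^{-\mathrm i\chi(w)}\ne0 .
\]
The function $\chi$ is continuous and decreases to $0$. As $\arctan x\ge\pi x/4$ on $[0,1]$, we have $\chi(N^2/8)\ge\pi$. So there are $w_2>w_1\ge N^2/8$ with $\chi(w_1)=\pi$ and $\chi(w_2)=\pi/2$. Then $P(\mathrm iw_1)$ is real and $P(\mathrm iw_2)$ is purely imaginary. Take $t_1=w_1^2$ and $t_2=w_2^2$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:robust}}\label{app:robust}

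\begin{proof}[Proof of Claim~\ref{cl:smooth}]
Since $\gamma\le1/2$, the map $F$ is $2$-Lipschitz.

\emph{Part 1.} The case $r=0$ is trivial, and the upper bound follows from convexity of the norm. For $r>0$, let $\bar F(x)=\E F(x+\sigma r\omega')$. Then $U(x,r)$ is the function $\omega\mapsto\bar F(x+r\omega)$, and $\|\bar F-F\|\le2\sigma r\sqrt p=2\eta^2r$ everywhere. Therefore
\begin{equation}\label{eq:long}
\|\bar F(w+h)-\bar F(w)\|\ge(e^{-\gamma}-4\eta)\|h\|\qquad\text{for all $w$, whenever }\|h\|\ge\eta r .
\end{equation}
Now fix any $h\ne0$, and let $J=\lceil\eta r/\|h\|\rceil$. Let $\psi(w)=\|\bar F(w+h)-\bar F(w)\|$, which lies in $[0,2\|h\|]$. Applying \eqref{eq:long} to $Jh$ and using the triangle inequality gives
\[
\frac1J\sum_{i=0}^{J-1}\psi(w+ih)\ge(e^{-\gamma}-4\eta)\|h\|\qquad\text{for all }w .
\]
Take $w=x+r\omega$. For $i<J$ we have $\|ih\|<\eta r$. By Pinsker's inequality, the laws of $w+ih$ and $w$ are within total variation distance $\eta/2$. Hence $\E\psi(w+ih)\le\E\psi(w)+\eta\|h\|$, and
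\[
\|U(x+h,r)-U(x,r)\|\ge\E\psi(w)\ge(e^{-\gamma}-5\eta)\|h\| .
\]

\emph{Part 2.} Let $\zeta=\omega+\sigma\omega'$. The difference has norm at most $2|r-r'|(\E\|\zeta\|^2)^{1/2}\le3\sqrt p\,|r-r'|$.

\emph{Part 3.} For fixed $\omega$, the value of $U(x,r)$ is the integral of $F$ against the Gaussian density with mean $x+r\omega$ and covariance $\sigma^2r^2I$. Differentiating this density in the direction $(v,s)\in\R^p\oplus\R$ multiplies it by $S/r$, where
\[
S=\frac{\langle\omega',v+s\omega\rangle}{\sigma}+s\bigl(\|\omega'\|^2-p\bigr).
\]
Since $\E_{\omega'}S=0$, we may subtract $F(x)$ from the integrand. This gives
\[
U'(x,r)[v,s]=\E_{\omega'}\bigl[M(x,r)\,S\bigr],\qquad M(x,r)=\frac{F(x+r\zeta)-F(x)}{r}.
\]
The factor $S$ does not depend on $(x,r)$. The Lipschitz bound on $F$ gives $\|M(x,r)\|\le2\|\zeta\|$ and
\[
\|M(x,r)-M(x',r')\|\le\frac{4\|x-x'\|+4|r-r'|\,\|\zeta\|}{r}.
\]
Finally, $\E[(1+\|\zeta\|)^2S^2]\le\poly(p/\eta)\,(\|v\|^2+s^2)$ by the standard bounds on Gaussian moments. Both assertions now follow from Jensen's inequality.
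\end{proof}

\end{document}
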